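\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}_\ell}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Out{Out}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\res{res}
\DeclareMathOperator\cores{cor}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\rk{rank}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\codim{codim}

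\begin{document}

\title{Rigidity of the Sylow subgroups of $\Gal(\QQ)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether an $\ell$-Sylow subgroup of the absolute Galois group of a number field determines its fixed field, and prove a dichotomy. Either every embedding of such a group into $\Gal(\QQ)$ is a conjugation, or every eigenvalue of infinite order on the minus part of the totally split Iwasawa module of every CM field recurs in larger number fields with unbounded multiplicity. Thus a single eigenvalue of bounded multiplicity gives the Neukirch--Uchida theorem for all algebraic fields whose degree is not divisible by $\ell^\infty$. With no assumption on eigenvalues, we show that an embedding which respects one noncyclotomic $\ZZ_\ell$-extension of a number field is a conjugation. Both results use the algebraic independence of $\ell$-adic logarithms, a proof of which was recently announced.
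\end{abstract}

\maketitle

\section{Introduction}

For a field $K$ and a prime $\ell$, let $K^{(\ell)}$ be the fixed field of an $\ell$-Sylow subgroup of the absolute Galois group $\Gal(K)$. How much of the arithmetic of $K$ survives in the pro-$\ell$ group $\Gal(K^{(\ell)})$?

For an $\ell$-adic field $K$ very little does. Labute \cite{Lab}, in response to a question of Serre, described this group by generators and one relation. For odd $\ell$ the relation depends only on the number of $\ell$-power roots of unity in $K(\mu_\ell)$.

For number fields, the search for a similar description was begun by Bary-Soroker, Jarden and Neftin \cite{BJN}. They write $\Gal(K^{(\ell)})=F\rtimes Z$, where $F=\Gal(K^{(\ell)}(\mu_{\ell^\infty}))$ is free pro-$\ell$ and $Z\cong\ZZ_\ell$, solve the finite split $Z$-embedding problems for $F$, and find the indecomposable summands of $F/F^\ell[F,F]$. These answers are the same for all $K$. Later, answering a question of Pop, Lubotzky and Neftin \cite{LN} gave nonisomorphic number fields whose absolute Galois groups have isomorphic $\ell$-Sylow subgroups for every $\ell$. In their examples the Sylow subgroups are conjugate in $\Gal(\QQ)$. The problem remains whether there are any other isomorphisms between Sylow subgroups.

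For the full groups $\Gal(K)$ every isomorphism is a conjugation, by the theorem of Neukirch and Uchida \cite{Neu,Uch}. This has been extended to various quotients of $\Gal(K)$, see \cite{ST,KS,Shi1}. The work closest to ours is Shimizu's \cite{Shi2}, which treats the maximal pro-$\ell$ quotient when $K$ has a complex prime or $\ell=2$. It compares primes using the finitely many independent $\ZZ_\ell$-extensions of $K$. The field $K^{(\ell)}$, on the other hand, has infinite degree and infinitely many primes over every rational prime, and most of its $\ZZ_\ell$-extensions do not come from any number field. The difficulty is to recognize, inside the abstract group, something that is defined over a number field.

We look for it among the eigenvalues of $Z$ on $F$. Let $\chi$ be the $\ell$-adic cyclotomic character. For a number field $K\supseteq\mu_{2\ell}$ put $K_\infty=K(\mu_{\ell^\infty})$, and let $X'(K)$ be the Galois group of the maximal abelian pro-$\ell$ extension of $K_\infty$ in which all primes split completely. View $\Gal(K_\infty/K)$ as a subgroup of $1+2\ell\ZZ_\ell$ via $\chi$. For a character $\kappa\colon 1+2\ell\ZZ_\ell\to E^\times$, with $E/\QQ_\ell$ finite, put
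\[
S_\kappa(K)=\Hom_{\Gal(K_\infty/K)}(X'(K),E(\kappa)),\qquad m_\kappa(K)=\dim_E S_\kappa(K).
\]
The \textbf{multiplicity} $m_\kappa(K)$ is finite, since $X'(K)$ is a finitely generated Iwasawa module, and it does not decrease when $K$ grows.

\begin{observation}\label{obs}
Let $K\supseteq\mu_{2\ell}$ be a number field. For every $\kappa$, the supremum of $m_\kappa(K')$ over the finite extensions $K'/K$ of degree prime to $\ell$ depends only on the isomorphism class of $\Gal(K^{(\ell)})$.
\end{observation}

We call $\kappa$ an \textbf{odd eigenvalue} if it has infinite order and, for some CM field $K\supseteq \mu_{2\ell}$, complex conjugation acts as $-1$ on a nonzero element of $S_\kappa(K)$. We say that $\kappa$ has \textbf{bounded multiplicity} if $m_\kappa(K)$ is bounded as $K$ runs over all number fields containing $\mu_{2\ell}$.

Odd eigenvalues exist for every $\ell$. For example, take an imaginary quadratic field in which $\ell$ is inert. Every layer of its cyclotomic $\ZZ_\ell$-extension has a single prime over $\ell$, and this prime is principal. Hence every root of its Iwasawa polynomial gives an odd eigenvalue, cf.\ \cite[\S13.3]{Wa}. For odd $\ell$ there are roots whenever $\ell$ divides the class number, and they are the zeros of the power series of a Kubota--Leopoldt $L$-function \cite{MW}. For $\ell=2$ see \cite{Fer}.

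Our main result is that one odd eigenvalue of bounded multiplicity makes all $\ell$-Sylow subgroups rigid. Throughout, subgroups are closed and homomorphisms are continuous.

\begin{theorem}\label{thm:main}
Let $\ell$ be a prime for which some odd eigenvalue has bounded multiplicity. Let $H$ be a subgroup of $\Gal(\QQ)$ whose index is not divisible by $\ell^\infty$. Then every injective homomorphism $H\to\Gal(\QQ)$ is conjugation by a unique element of $\Gal(\QQ)$.
\end{theorem}

The free group $F$ shows that the condition on the index cannot be dropped. Taking $H$ to be a Sylow subgroup, we get:

\begin{corollary}\label{cor:main}
Let $\ell$ be as in Theorem \ref{thm:main}, $K$ a number field, and $k$ an algebraic extension of $\QQ$. If $\Gal(k)\cong\Gal(K^{(\ell)})$, then $k\cong K^{(\ell)}$. Moreover, $\Out(\Gal(K^{(\ell)}))\cong\Aut(K^{(\ell)})$.
\end{corollary}

In particular, suppose the hypothesis holds for all $\ell$. Then two number fields whose absolute Galois groups have isomorphic Sylow subgroups are Sylow-conjugate in the sense of \cite{LN}, and so have the same degree and the same Galois closure \cite[Corollary 2.5]{LN}. Already for one $\ell$, the corollary rules out a presentation of $\Gal(K^{(\ell)})$ which, like Labute's, depends only on roots of unity.

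We have not been able to remove the hypothesis of Theorem \ref{thm:main}, nor to verify it for a single $\ell$. What we prove is a dichotomy: an embedding which is not a conjugation forces \emph{every} odd eigenvalue to have unbounded multiplicity. We expect, to the contrary, that distinct irreducible Artin representations have unrelated eigenvalues, as is believed for the noncentral zeros of complex $L$-functions. See \cite{dJR,EJV} for related conjectures and computations, which however do not imply the hypothesis. The hypothesis is special to number fields: over a finite field, a curve $C$ has covers whose Jacobians contain arbitrarily many copies of that of $C$ up to isogeny.

No assumption on eigenvalues is needed once the group is given together with one noncyclotomic $\ZZ_\ell$-extension.

\begin{theorem}\label{thm:marked}
Let $\ell$ be any prime, $H$ a subgroup of $\Gal(\QQ)$ whose index is not divisible by $\ell^\infty$, and $\phi\colon H\to\Gal(\QQ)$ an injective homomorphism. Suppose there are a number field $M$ and homomorphisms $\psi_1,\psi_2\colon\Gal(M)\to\ZZ_\ell$, with $\psi_1\notin\QQ_\ell\log\chi$, such that $\psi_2\circ\phi=\psi_1$ on an open subgroup of an $\ell$-Sylow subgroup of $H$. Then $\phi$ is conjugation by a unique element of $\Gal(\QQ)$.
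\end{theorem}

Both theorems use the following result, the weak $\ell$-adic Schanuel conjecture \cite[Conjecture 3.10]{CM}. Fix an embedding of the algebraic closure $\tilde\QQ$ into $\CC$, and normalize the logarithm by $\log\ell=0$.

\begin{theorem}[\cite{OAI}]\label{thm:logs}
Let $\alpha_1,\ldots,\alpha_n\in\tilde\QQ^\times$. If $\log\alpha_1,\ldots,\log\alpha_n$ are linearly independent over $\QQ$, then they are algebraically independent over $\QQ$.
\end{theorem}

Its proof was announced in December 2026 in preprint form, see also \cite[\S0]{Shi2}, and we use it as a black box. A reader who prefers to regard it as a conjecture should add it to the hypotheses of Theorems \ref{thm:main} and \ref{thm:marked}.

The proof of Theorem \ref{thm:marked} combines Neukirch's local theory with the idea of comparing primes by $\ell$-adic logarithms, which appears in \cite{Shi2} and is attributed there to Takahashi. The main new argument is the one that produces $\psi_1$ and $\psi_2$ from an eigenvalue. An eigenvalue of bounded multiplicity gives a metabelian tower which is defined over a number field on both sides of $\phi$, and in which the primes over $\ell$ split into more and more primes. At each layer, $\phi$ induces a linear map between local characters. We show that the part of this map which measures the failure of $\phi$ to respect number fields has a sparse matrix, and hence few distinct entries. It also relates the logarithms of all the units of the layer, so Theorem \ref{thm:logs} forces its rank to be small. An integrality argument then shows that at the bottom of the tower it vanishes on global characters.

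\section{Primes of Sylow subgroups}

Put $G=\Gal(\QQ)$. All primes are nonarchimedean. For a prime $v$ of $\tilde\QQ$ let $G_v$ be its decomposition group, and for $H\leq G$ put $H_v=H\cap G_v$. Recall that $G_v\cap G_{v'}=1$ if $v\neq v'$ \cite[Corollary 12.1.3]{NSW}.

\subsection{Levels and essential primes}

Let $P$ be a pro-$\ell$ subgroup of $\Gal(\QQ(\mu_{2\ell}))$. We call $v$ \textbf{essential} for $P$ if $\ell^\infty\nmid[G_v:P_v]$. By local class field theory, $\HH^2(P_v,\FF_\ell)$ has order $\ell$ if $v$ is essential, and is trivial otherwise. Open subgroups of $P$ have the same essential primes as $P$.

We say that $P$ is of \textbf{Sylow type} if $\ell^\infty\nmid[G:P]$. Equivalently, $P$ is an $\ell$-Sylow subgroup of $\Gal(K)$ for some number field $K\supseteq\mu_{2\ell}$. We call such a field $K$ a \textbf{level} of $P$. Every number field which contains a level and is fixed by $P$ is again a level.

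\begin{lemma}\label{lem:full}
Let $K$ be a level of $P$ and $L/K$ a Galois pro-$\ell$ extension, possibly trivial. Over every prime of $L$ there is a prime $v$ of $\tilde\QQ$ such that $P_v$ is an $\ell$-Sylow subgroup of $\Gal(K)_v$.
\end{lemma}

\begin{proof}
An $\ell$-Sylow subgroup of a decomposition group of $\Gal(K)$ can be conjugated into $P$. This settles the case $L=K$. In general $P$ maps onto $\Gal(L/K)$, so we may move $v$ by an element of $P$.
\end{proof}

We call such a prime $v$ \textbf{full} over $K$. It is essential, and restriction from $\Gal(K)_v$ to $P_v$ is injective on cohomology with $\ell$-primary coefficients.

\begin{lemma}\label{lem:frob}
Let $M/\QQ$ be a finite Galois extension, $P\leq\Gal(M)$ of Sylow type, $\gamma\in P$, and $N\lhd G$ open. There are infinitely many rational primes $p$, split completely in $M$, for which there exist an essential prime $v\mid p$ and $\delta\in P_v$ with $\delta\equiv\gamma\bmod N$ and $\chi(\delta)=p$.
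\end{lemma}

\begin{proof}
Choose a level $K\supseteq M$ with $\Gal(K)\leq PN$. By Chebotarev's theorem there are infinitely many primes $w$ of $K$ such that $K_w=\QQ_p$, the prime $p\neq\ell$ is unramified in the fixed field of $N$, and the Frobenius class of $w$ in $\Gal(K)N/N=PN/N$ contains $\gamma N$. By Lemma \ref{lem:full} there is a full prime $v\mid w$ with Frobenius $\gamma N$. Let $\delta\in P_v$ lie over the $\ell$-part of the Frobenius in the unramified quotient $\hat\ZZ$ of $G_v$. Since $\gamma N$ has $\ell$-power order and $p\equiv1\bmod 2\ell$, this $\delta$ has the required properties.
\end{proof}

\subsection{The local correspondence}

Part (a) of the next proposition is Neukirch's argument, cf.\ \cite[\S12.1]{NSW}.

\begin{proposition}\label{prop:local}
Let $P_1$ be of Sylow type and $\phi\colon P_1\to P_2$ an isomorphism onto a subgroup of $\Gal(\QQ(\mu_{2\ell}))$. Then:
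\begin{enumerate}
\item[(a)] There is a bijection $v\mapsto v'$ between the essential primes of $P_1$ and those of $P_2$ such that $\phi(P_{1,v})=P_{2,v'}$. Moreover, $v\mid\ell$ if and only if $v'\mid\ell$.
\item[(b)] $\chi\circ\phi=\chi$ on $P_1$.
\item[(c)] $P_2$ is of Sylow type.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $v$ be essential for $P_1$ and let $k$ be the fixed field of $\phi(P_{1,v})$. For every finite extension $k'/k$, the group $\HH^2(k',\FF_\ell)$ has order $\ell$. By the Albert--Brauer--Hasse--Noether theorem and passage to the limit, this group injects into the product of its local analogues and surjects onto every finite subproduct. Hence $k'$ has exactly one prime whose local degree is not divisible by $\ell^\infty$. Therefore the prime of $k$ with this property has a unique extension $v'$ to $\tilde\QQ$. Thus $\phi(P_{1,v})\leq P_{2,v'}$, and $v'$ is essential for $P_2$. The same argument applies to $\phi^{-1}$. As distinct decomposition groups meet trivially, the two maps on primes are mutually inverse, and $\phi(P_{1,v})=P_{2,v'}$.

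If $v\nmid\ell$, then $P_{1,v}$ is an open subgroup of $\ZZ_\ell(1)\rtimes\ZZ_\ell$, and has two generators. If $v\mid\ell$, it is a Sylow subgroup of the absolute Galois group of a finite extension of $\QQ_\ell(\mu_\ell)$, so $\dim\HH^1(P_{1,v},\FF_\ell)\geq3$. The same holds for $P_2$.

(b) For an essential $v\nmid\ell$, the commutator subgroup of $P_{1,v}$ is isomorphic to $\ZZ_\ell$, and $P_{1,v}$ acts on it through $\chi$. The same holds for $P_{2,v'}$. So $\chi\circ\phi=\chi$ on the union of these groups $P_{1,v}$, which is dense by Lemma \ref{lem:frob}.

(c) By (a), the following property of a group $P$ holds for both of $P_1,P_2$ or for neither.
\begin{itemize}
\item[$(*)$] For all $\alpha\in\HH^2(P,\FF_\ell)$ and $\theta\in\HH^1(P,\FF_\ell)$ there is $\beta\in\HH^2(P,\FF_\ell)$ such that, at every essential $v$, one has $\beta_v=\alpha_v$ if $\theta_v=0$, and $\beta_v=0$ if $\theta_v\neq0$.
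\end{itemize}
Identify $\FF_\ell$ with $\mu_\ell$. Note that an extension of a local field which kills a nonzero class in $\HH^1(-,\FF_\ell)$ has degree divisible by $\ell$, and so kills all of $\HH^2(-,\FF_\ell)$.

Property $(*)$ fails for $P_1$. Indeed, take a level $K$, two primes $w_1,w_2$ of $K$, a class $\alpha$ with invariants $1/\ell,-1/\ell$ at $w_1,w_2$ and $0$ elsewhere, and a class $\theta$ which is trivial at $w_1$ but not at $w_2$. Suppose $\beta$ is as in $(*)$ and is defined over a level $K'\supseteq K$. Using full primes, we see that $\beta$ agrees with $\alpha$ at the primes of $K'$ over $w_1$ and vanishes at all other primes. Its invariants then sum to $[K':K]/\ell\neq0$ in $\QQ/\ZZ$, which is impossible.

Suppose that $P_2$ is not of Sylow type, and let $\alpha,\theta$ be defined over a number field $K\supseteq\mu_{2\ell}$ fixed by $P_2$. Choose a finite extension $K'/K$ fixed by $P_2$ of degree divisible by $\ell$. Consider the family of local classes which is $\alpha_w$ at the primes $w$ of $K$ with $\theta_w=0$, and $0$ at the others. After restriction to $K'$ its invariants sum to zero, so it comes from a global class $\beta$. This class satisfies $(*)$, a contradiction.
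\end{proof}

\subsection{Recognizing conjugations}

The following is a variant of the group ring argument in the classical proof of the Neukirch--Uchida theorem \cite{Uch}, \cite[\S12.2]{NSW}.

\begin{proposition}\label{prop:conj}
Let $H\leq G$ have index not divisible by $\ell^\infty$, let $P$ be an open subgroup of an $\ell$-Sylow subgroup $P^*$ of $H$, and let $\phi\colon H\to G$ be a homomorphism. If $\phi(\gamma)$ is conjugate to $\gamma$ in $G$ for every $\gamma\in P$, then $\phi$ is conjugation by a unique element of $G$.
\end{proposition}

\begin{proof}
Let $N\lhd G$ be open, $\Gamma=G/N$, and $A=\FF_\ell[\Gamma]^r$. The split embedding problem $A\rtimes\Gamma\to\Gamma$ is properly solvable over $\QQ$ \cite[Proposition 16.4.5]{FJ}. So there is an epimorphism $f\colon N\to A$ with $f(gxg^{-1})=gf(x)$ for all $g\in G$ and $x\in N$. The fixed group in $A$ of a nontrivial element of $\Gamma$ has index at least $\ell^r$. Hence:
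\begin{itemize}
\item[$(\dagger)$] If $R\leq N$ and the $\ell$-part of $[N:R]$ is less than $\ell^r$, then only the identity of $\Gamma$ fixes $f(R)$ pointwise.
\end{itemize}
We shall apply this to subgroups whose indices have $\ell$-parts bounded independently of $r$, and take $r$ large.

Let $R=P\cap N$. By assumption $\phi(R)\leq N$, and $R$ is the union of the open subgroups
\[
R_g=\{x\in R\mid f(\phi(x))=gf(x)\},\qquad g\in\Gamma.
\]
So some $R_g$ has index at most $|\Gamma|$ in $R$. For $\gamma\in P$ and $x\in R_g\cap\gamma^{-1}R_g\gamma$ we have
\[
g\gamma f(x)=f(\phi(\gamma x\gamma^{-1}))=\phi(\gamma)gf(x).
\]
By $(\dagger)$, $\phi(\gamma)\equiv g\gamma g^{-1}\bmod N$. Letting $N$ vary and using compactness, we find that $\phi|_P$ is a conjugation. So we may assume that $\phi|_P$ is the identity.

Now choose an open normal subgroup $H_0$ of $H$ with $H_0\leq N\cap\phi^{-1}(N)$ and $H_0\cap P^*\leq P$. The homomorphism $f\circ\phi-f\colon H_0\to A$ vanishes on the $\ell$-Sylow subgroup $H_0\cap P^*$, and hence on $H_0$. For $h\in H$ and $x\in H_0$ this gives $hf(x)=f(\phi(hxh^{-1}))=\phi(h)f(x)$. By $(\dagger)$, $\phi(h)\equiv h\bmod N$ for all $N$, so $\phi$ is the identity.

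Finally, an element which centralizes $H$ fixes $f(H\cap N)$, and so lies in every $N$. This gives uniqueness.
\end{proof}

\section{Eigenvalues of the cyclotomic decomposition}

We view $S_\kappa(K)$ as the space of homomorphisms $c\colon\Gal(K_\infty)\to E$ which vanish on all decomposition groups and satisfy
\begin{equation}\label{eq:eigen}
c(\gamma x\gamma^{-1})=\kappa(\chi(\gamma))\,c(x)
\end{equation}
for all $\gamma\in\Gal(K)$. Let $P$ be of Sylow type and $F=P\cap\ker\chi$. Define $S_\kappa(P)$ to be the space of homomorphisms $c\colon F\to E$ which vanish on $F_v$ for all essential $v$ and satisfy \eqref{eq:eigen} for all $\gamma\in P$.

If $K$ is a level, then $F$ is an $\ell$-Sylow subgroup of $\Gal(K_\infty)$. Hence restriction embeds $S_\kappa(K)$ into $S_\kappa(P)$.

\begin{proposition}\label{prop:eigen}
The dimension of $S_\kappa(P)$ is finite if and only if $m_\kappa(K)$ is bounded as $K$ runs over the levels of $P$. In this case $S_\kappa(P)=S_\kappa(K)$ for every sufficiently large level $K$.
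\end{proposition}

\begin{proof}
Finite dimensional subspaces are closed under uniform limits. So it suffices to show that every $c\in S_\kappa(P)$ is a uniform limit of elements of $\bigcup_KS_\kappa(K)$. We may assume that $c$ takes values in $\cO_E$.

Given $m$, for every sufficiently large level $K'$ the reduction of $c$ modulo $\ell^m$ extends to a homomorphism $c_m\colon\Gal(K'_\infty)\to\cO_E/\ell^m$. The extension is unique, so it satisfies \eqref{eq:eigen} for all $\gamma\in P$. By Lemma \ref{lem:full}, every prime of $K'_\infty$ lies below a prime $v$ which is full over $K'$. Then $F_v$ is an $\ell$-Sylow subgroup of $\Gal(K'_\infty)_v$. Hence $c_m$ vanishes on all decomposition groups.

Fix a level $K$. The homomorphisms $[K':K]^{-1}\cores_{K'_\infty/K_\infty}(c_m)$, for large $K'\supseteq K$, do not depend on $K'$ and are compatible as $m$ varies. They vanish on all decomposition groups by the double coset formula, and they satisfy \eqref{eq:eigen} on $\Gal(K)=P\cdot\Gal(K_\infty)$. So they define an element $c_K\in S_\kappa(K)$. For every $m$ we have $c_K|_F\equiv c\bmod\ell^m$ once $K$ is large.
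\end{proof}

\begin{proof}[Proof of Observation \ref{obs}]
By Proposition \ref{prop:local}, an isomorphism $P_1\to P_2$ between groups of Sylow type induces an isomorphism $S_\kappa(P_1)\cong S_\kappa(P_2)$. Every finite extension of $K$ of degree prime to $\ell$ embeds into $K^{(\ell)}$. Now apply Proposition \ref{prop:eigen}.
\end{proof}

\section{Rigidity via $\ZZ_\ell$-extensions}

\subsection{Characters and logarithms}\label{sec:cft}

For a number field $K$ let $\Sigma(K)$ be the set of its embeddings into $\tilde\QQ$, and put
\[
A(K)=\Hom(\Gal(K),\ZZ_\ell),\qquad W(K)=\bigoplus_{w\mid\ell}\Hom(\Gal(K_w),\ZZ_\ell).
\]
We recall some consequences of class field theory. The group $W(K)$ is the group of homomorphisms $(K\otimes\QQ_\ell)^\times\to\ZZ_\ell$. In these terms, corestriction to a subfield $K_0$ is restriction to $(K_0\otimes\QQ_\ell)^\times$. The space $W(K)\otimes\CC$ has the \textbf{standard basis}
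\[
\log\circ\,\sigma\quad(\sigma\in\Sigma(K)),\qquad \ord_w\quad(w\mid\ell).
\]
Each basis vector belongs to the summand of a single prime $w$. Localization embeds $A(K)$ into $W(K)$, and $A(K)\otimes\CC$ is the annihilator of the group $\cO_K[1/\ell]^\times$ of $\ell$-units. In particular, $A(K)$ has rank at least $2$ if $K$ is totally imaginary.

The character $\log\chi$ corresponds to $-\sum_\sigma\log\circ\,\sigma$. Let $\psi\in A(K)$, and let $a_\sigma$ be the coefficient of $\log\circ\,\sigma$ in $\psi$. Since the class number is finite, the $a_\sigma$ are all equal only if $\psi\in\QQ_\ell\log\chi$. If $v\nmid\ell$ and $\alpha\in K$ generates a positive power of the prime below $v$, then $\psi$ is unramified at $v$, and the reciprocity law gives
\begin{equation}\label{eq:frob}
\psi=-\frac{\sum_\sigma a_\sigma\log\sigma\alpha}{\sum_\sigma\log\sigma\alpha}\cdot\log\chi\qquad\text{on }\Gal(K)_v.
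\end{equation}
We shall also use the fact that $\log\alpha=0$ only if a power of $\alpha$ is a power of $\ell$.

\subsection{Proof of Theorem \ref{thm:marked}}

Enlarging $M$, we may assume that it is Galois over $\QQ$, of degree $d$ say, and contains $\mu_{2\ell}$. Choose an open subgroup $P_1$ of an $\ell$-Sylow subgroup of $H$ such that $P_1$ and $P_2=\phi(P_1)$ lie in $\Gal(M)$, and $\psi_2\circ\phi=\psi_1$ on $P_1$. Let $v\mapsto v'$ be the bijection of Proposition \ref{prop:local}.

Call a rational prime $p\neq\ell$ \textbf{exceptional} if it splits completely in $M$ and there is an essential $v\mid p$ such that $v'$ lies over a rational prime $p'\neq p$. We claim that there are only finitely many exceptional primes.

Assume the contrary, put $r=2d+1$, and fix such a $v$ for each of $3r$ exceptional primes. The graph on these primes in which $p$ is joined to $p'$ can be colored with three colors, since every vertex has at most one outgoing edge. Hence there are exceptional primes $p_1,\ldots,p_r$ such that no $p_j'$ is among them. Let $\alpha_j,\beta_j\in M$ generate positive powers of the primes below the corresponding $v_j,v_j'$.

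Let $C\subseteq\CC$ be the field generated by the logarithms of the elements of $M^\times$ which are units at all primes over $p_1\cdots p_r$. It contains every $\log\sigma\beta_j$. The $rd$ numbers $\sigma\alpha_j$ are supported at distinct primes over $p_1\cdots p_r$. By Theorem \ref{thm:logs}, their logarithms are algebraically independent over $C$.

Let $a_\sigma,b_\sigma$ be the coefficients of $\psi_1,\psi_2$, and let $C'$ be the field they generate over $C$. Since $\log\chi$ is nonzero on $P_{1,v_j}$, Proposition \ref{prop:local} and \eqref{eq:frob} give
\[
\sum_\sigma(a_\sigma-y_j)\log\sigma\alpha_j=0,\qquad\text{where}\quad y_j=\frac{\sum_\sigma b_\sigma\log\sigma\beta_j}{\sum_\sigma\log\sigma\beta_j}\in C'.
\]
These $r$ relations are nontrivial, because the $a_\sigma$ are not all equal. So the numbers $\log\sigma\alpha_j$ generate a field of transcendence degree at most $rd-r$ over $C'$. As $C'/C$ has transcendence degree at most $2d$, we get $rd\leq rd-r+2d$. This contradiction proves the claim.

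Now let $\gamma\in P_1$ and let $N\lhd G$ be open. Choose an open normal subgroup $N'\leq N$ of $G$ with $\phi(P_1\cap N')\leq N$. Lemma \ref{lem:frob} gives a nonexceptional prime $p$, split in $M$ and unramified in the fixed field of $N$, an essential $v\mid p$, and $\delta\in P_{1,v}$ with $\delta\equiv\gamma\bmod N'$ and $\chi(\delta)=p$. Then $\phi(\delta)\in P_{2,v'}$, where $v'\mid p$, and $\chi(\phi(\delta))=p$. The character $\chi$ is injective on the $\ell$-part of the unramified quotient of a decomposition group over $p$. So both $\delta$ and $\phi(\delta)$ lie over the $\ell$-part of a Frobenius of $p$, and they are conjugate modulo $N$.

Thus $\gamma$ and $\phi(\gamma)$ are conjugate modulo every $N$, and hence in $G$. The theorem follows from Proposition \ref{prop:conj}. \qed

\subsection{Locally cyclotomic characters}

Call $z\in W(K)$ \textbf{locally cyclotomic} if each of its components is a multiple of $\log\chi$. The next lemma is the Gross--Kuz'min conjecture. Deriving it from algebraic independence is standard, cf.\ \cite{Jau}, and we include the short proof.

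\begin{lemma}\label{lem:GK}
A locally cyclotomic element $\psi\in A(K)$ is a multiple of $\log\chi$.
\end{lemma}

\begin{proof}
We may assume that $K/\QQ$ is Galois, with group $\Gamma=\Sigma(K)$. Let $D\leq\Gamma$ be the decomposition group of the prime defined by $\tilde\QQ\subseteq\CC$. Then $\psi=\sum a_\sigma\log\circ\,\sigma$, where $a=\sum a_\sigma\sigma\in\CC[\Gamma]$ is invariant under left multiplication by $D$. We have to show that $a$ annihilates every nontrivial irreducible representation $V$ of $\Gamma$.

Put $U=\cO_K[1/\ell]^\times\otimes\CC$ and extend $\log$ linearly to $U$. The divisor map shows that $\dim\Hom_\Gamma(V,U)\geq\dim V^D$. Choose bases $(y_i)$ of $V^D$ and $(f_j)$ of $\Hom_\Gamma(V,U)$ which are defined over $\tilde\QQ$. The vectors $f_j(y_i)$ are linearly independent and lie in a nontrivial isotypic component of $U$. By Theorem \ref{thm:logs}, the matrix $(\log f_j(y_i))$ has algebraically independent entries, and so has rank $\dim V^D$. For $y\in V$ we have $ay\in V^D$ and $\log f_j(ay)=\psi(f_j(y))=0$ for all $j$. Hence $ay=0$.
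\end{proof}

\section{Rigidity via eigenvalues}

If $M\supseteq\mu_{2\ell}$ is Galois over $\QQ$, then $G$ acts on $S_\kappa(M)$ by $c^g(x)=c(gxg^{-1})$. Theorem \ref{thm:main} will follow from Theorem \ref{thm:marked} and:

\begin{theorem}\label{thm:descent}
Let $M\supseteq\mu_{2\ell}$ be a finite Galois extension of $\QQ$, and $\phi\colon P_1\to P_2$ an isomorphism between subgroups of $\Gal(M)$ of Sylow type. Let $\kappa$ have infinite order, and let $c_1,c_2\in S_\kappa(M)$ satisfy $c_2\circ\phi=c_1$ on $P_1\cap\ker\chi$. Assume that no complex conjugation in $G$ fixes $c_1$ or $c_2$. Then for every level $K_1\supseteq M$ of $P_1$ there is a level $K_2$ of $P_2$ such that, for all $\psi\in A(K_1)$, the character $\psi\circ\phi^{-1}$ extends to $\Gal(K_2)$.
\end{theorem}

We prove this in \S\S\ref{sec:W}--\ref{sec:lower}, deferring one estimate to \S\ref{sec:logs}.

\subsection{Local characters of Sylow subgroups}\label{sec:W}

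Let $P$ be of Sylow type. Define $W_m(K)$ like $W(K)$, with $\ZZ/\ell^m$ in place of $\ZZ_\ell$, and put
\[
W_m(P)=\varinjlim_K W_m(K),\qquad W(P)=\varprojlim_m W_m(P),
\]
where $K$ runs over the levels of $P$. There are restriction maps $W(K)\to W(P)$ and a localization map $\Hom(P,\ZZ_\ell)\to W(P)$.

An element of $W_m(P)$ has a component in $\Hom(P_v,\ZZ/\ell^m)$ at every essential $v\mid\ell$. By Lemma \ref{lem:full}, an element of $W_m(K)$ vanishes at $w$ if and only if its components at all essential $v\mid w$ vanish. Since $\mu_{2\ell}\subseteq K$, the Grunwald--Wang theorem \cite[\S9.2]{NSW} shows that every element of $W_m(K)$ comes from a global character. Thus $W_m(P)$ is the image of
\[
\Hom(P,\ZZ/\ell^m)\longrightarrow\prod_{v\mid\ell\text{ essential}}\Hom(P_v,\ZZ/\ell^m).
\]
By Proposition \ref{prop:local}, an isomorphism $\phi\colon P_1\to P_2$ therefore induces an isomorphism $\phi_*\colon W(P_1)\to W(P_2)$. It takes the component at $v$ to the component at $v'$, and is compatible with the map $\psi\mapsto\psi\circ\phi^{-1}$ on global characters.

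For a level $K$, the maps $[K':K]^{-1}\cores_{K'/K}$ modulo $\ell^m$ are compatible as $K'$ and $m$ vary. They define projections
\[
\pi_K\colon W(P)\to W(K),\qquad \pi_K\colon\Hom(P,\ZZ_\ell)\to A(K),
\]
which commute with localization. We record three properties, which hold modulo each $\ell^m$ and so in the limit:
\begin{enumerate}
\item[(i)] $\pi_K=[K':K]^{-1}\cores\circ\,\pi_{K'}$ for levels $K\subseteq K'$.
\item[(ii)] Every $\psi\in\Hom(P,\ZZ_\ell)$ is the limit of $(\pi_K\psi)|_P$ as $K$ grows.
\item[(iii)] If $y\in W(P)$ vanishes at all essential $v\mid w$, then $\pi_Ky$ vanishes at $w$.
\end{enumerate}

\subsection{The tower of an eigenvector}\label{sec:tower}

From here to the end of \S\ref{sec:lower} we keep the setting of Theorem \ref{thm:descent}. Let $M_1$ be the Galois closure of $K_1/\QQ$ and let $\Omega$ be the maximal pro-$\ell$ extension of $M_1$. Choose a level $K_2\supseteq M$ of $P_2$ so large that $K_2M_1/K_2$ is an $\ell$-extension. We shall show that $K_2$ has the required property. Fix an arbitrary level $K_3\supseteq K_2$ of $P_2$.

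The group $\ker c_i$ is normal in $\Gal(M)$, with a pro-$\ell$ quotient. Use $\phi$ to identify $P_1/(P_1\cap\ker c_1)$ with $P_2/(P_2\cap\ker c_2)$, and call this group $Q$. Since a Sylow subgroup maps onto every pro-$\ell$ quotient, we get epimorphisms
\[
\rho_i\colon\Gal(K_i)\to Q\qquad(i=1,2,3),
\]
where $\rho_3$ is the restriction of $\rho_2$, and $\rho_2\circ\phi=\rho_1$ on $P_1$. The group $Q$ is an extension of $\chi(P_1)\cong\ZZ_\ell$ by a nonzero subgroup $B$ of $E$, on which $\chi(P_1)$ acts through the injective character $\kappa$.

Choose open normal subgroups $Q=Q_0\geq Q_1\geq\cdots$ with trivial intersection, and put $\Gamma_n=Q/Q_n$. Let $K_{i,n}$ be the fixed field of $\rho_i^{-1}(Q_n)$, so that $\Gal(K_{i,n}/K_i)=\Gamma_n$. Then $K_{1,n}\subseteq\Omega$. The extension $K_{2,n}\Omega/K_{2,n}$ is Galois and pro-$\ell$, while $[K_{3,n}:K_{2,n}]=[K_3:K_2]$ is prime to $\ell$. Hence
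\begin{equation}\label{eq:disjoint}
K_{3,n}\cap\Omega\subseteq K_{2,n}.
\end{equation}
As $c_1$ and $c_2$ vanish on decomposition groups, for every prime $u$ of $K_{i,n}$ over a prime $w$ of $K_i$ we have
\begin{equation}\label{eq:cyc}
(K_{i,n})_u\subseteq (K_i)_w(\mu_{\ell^\infty}).
\end{equation}

We now attach labels to the primes over $\ell$. For $\gamma\in Q\smallsetminus B$, the centralizer $C$ of $\gamma$ meets $B$ trivially. So $C\cong\ZZ_\ell$, it has infinite index in $Q$, and it is the centralizer of each of its nontrivial elements. It is also its own normalizer, because it embeds into the abelian group $Q/B$. For $v\mid\ell$, the group $\rho_i(\Gal(K_i)_v)$ is infinite and meets $B$ trivially. Hence its centralizer $C_{i,v}$ is a subgroup of this kind.

The \textbf{label} of a prime $u\mid\ell$ of $K_{i,n}$ is the $Q_n$-conjugacy class of $C_{i,v}$, where $v$ is any prime over $u$. The labeling is $\Gamma_n$-equivariant, and the stabilizer of the class of $C$ is the cyclic group $CQ_n/Q_n$. Only finitely many $Q$-conjugacy classes of subgroups $C$ occur. So the size $e_n$ of the smallest $\Gamma_n$-orbit of labels tends to infinity with $n$.

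If $v\mid\ell$ is essential for $P_1$, then $\rho_1(P_{1,v})=\rho_2(P_{2,v'})$ is nontrivial, since $\chi(P_{1,v})$ is open. Therefore
\begin{equation}\label{eq:label}
C_{1,v}=C_{2,v'}=C_{3,v'}.
\end{equation}

The field $K_{1,n}$ is a level of $P_1\cap\rho_1^{-1}(Q_n)$, and $K_{2,n},K_{3,n}$ are levels of its image under $\phi$. Applying \S\ref{sec:W} to these groups, we define
\[
T_n=(\pi_{K_{3,n}}-\res\circ\,\pi_{K_{2,n}})\circ\phi_*\circ\res\colon\ W(K_{1,n})\longrightarrow W(K_{3,n}).
\]

\begin{lemma}\label{lem:T}
The maps $T_n$ have the following properties.
\begin{enumerate}
\item[(a)] $T_n$ is $\Gamma_n$-equivariant, and $T_n\circ\res=\res\circ\,T_0$.
\item[(b)] $T_n$ maps $A(K_{1,n})$ into $A(K_{3,n})$.
\item[(c)] The image of $T_n$ is killed by corestriction to $K_{2,n}$.
\item[(d)] If $y$ is supported at primes with a given label, then so is $T_ny$.
\end{enumerate}
\end{lemma}

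\begin{proof}
For a level $K'\supseteq K_2$ of $P_2$, the fields $K'$ and $K_{2,n}$ are linearly disjoint over $K_2$. Their composita are stable under $P_2$, and are cofinal among the levels of $P_2\cap\rho_2^{-1}(Q_n)$. Corestriction commutes with conjugation and with linearly disjoint base change, which gives (a). Part (b) holds because all the maps commute with localization. Part (c) follows from (i), and Part (d) from (iii) and \eqref{eq:label}.
\end{proof}

\subsection{An upper bound on the rank}

For a number field $K$ let $s(K)$ be the number of its primes over $\ell$. Let $\cL(K)$, respectively $\cL'(K)$, be the subspace of $\CC^{\Sigma(K)}$ spanned by the vectors $(\log\sigma u)_\sigma$, where $u$ runs over the units, respectively the $\ell$-units, of $K$.

Call an irreducible Artin representation $V$ of $G$ over $\CC$ \textbf{balanced} if both eigenspaces $V^+,V^-$ of a complex conjugation have dimension at least $\frac14\dim V$. Let $b(K)$ be the total dimension of the isotypic components of the permutation representation $\CC^{\Sigma(K)}$ which are not balanced.

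\begin{proposition}\label{prop:rank}
Let $K,K'$ be number fields and $\Omega$ a Galois extension of $\QQ$ containing $K$. Let $\Theta\colon\CC^{\Sigma(K')}\to\CC^{\Sigma(K)}$ be a linear map whose matrix has at most $t$ distinct nonzero entries. Assume that $\Theta$ kills the vectors fixed by $\Gal(\Omega)$, and that $\Theta(\cL(K'))\subseteq\cL'(K)$. Then
\[
\rk\Theta\leq44\,\bigl(t+s(K)+b(K)+b(K')\bigr).
\]
\end{proposition}

The proof is given in \S\ref{sec:logs}. We first check that in our tower the right hand side is small.

\begin{lemma}\label{lem:small}
For $i=1,3$, both $s(K_{i,n})$ and $b(K_{i,n})$ are $o(|\Gamma_n|)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The assertion on $s$ holds because the decomposition groups over $\ell$ have infinite image in $Q$.

Let $\iota,\iota'$ be independent random complex conjugations, distributed according to the $G$-invariant measure on their conjugacy class. The average of $\iota$ acts on an irreducible $V$ as the rational number $(\dim V^+-\dim V^-)/\dim V$, whose square exceeds $\frac14$ if $V$ is not balanced. The trace of the square of this average on $\CC^{\Sigma(K)}$ is the expected number of fixed points of $\iota\iota'$ on $\Sigma(K)$. Hence
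\[
b(K)\leq4\,[K:\QQ]\cdot\Pr\bigl(\iota\iota'\in\Gal(K)\bigr).
\]
The groups $\Gal(K_{i,n})$ decrease to a subgroup of $\ker c$, where $c$ is $c_1$ or $c_2$. So it suffices to show that $\Pr(\iota\iota'\in\ker c)=0$.

This probability does not change if we replace $\iota'$ by $x\iota'x^{-1}$, for a Haar random element $x$ of the normal subgroup $\Gal(M_\infty)$. Fix $\iota$ and $\iota'$. The element $\iota x\iota'x^{-1}$ lies in $\Gal(M_\infty)$ only if $\iota\iota'$ does, and then
\[
c(\iota x\iota'x^{-1})=c(\iota\iota')+(c^{\iota'}-c)(x).
\]
By assumption $c^{\iota'}-c$ is a nonzero homomorphism to $E$. Its image is infinite, so its fibers have measure zero.
\end{proof}

\begin{corollary}\label{cor:upper}
The rank of $T_n$ is $o(|\Gamma_n|)$.
\end{corollary}

\begin{proof}
Consider the matrix of $T_n$ in the standard bases, which $\Gamma_n$ permutes. The basis of the source has at most $2[K_1:\QQ]$ orbits. The basis of the target has at most $2[K_3:\QQ]\,|\Gamma_n|$ elements, and a proportion of at most $1/e_n$ of them have any given label. By Lemma \ref{lem:T}(a,d), the number of distinct nonzero entries is at most
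\[
4\,[K_1:\QQ]\,[K_3:\QQ]\,|\Gamma_n|/e_n=o(|\Gamma_n|).
\]
Let $\theta_{\sigma\tau}$ be the coefficient of $\log\circ\,\tau$ in $T_n(\log\circ\,\sigma)$, and define
\[
\Theta\colon\CC^{\Sigma(K_{3,n})}\to\CC^{\Sigma(K_{1,n})},\qquad(\Theta x)_\sigma=\sum_\tau\theta_{\sigma\tau}x_\tau .
\]
Then $\rk T_n\leq\rk\Theta+s(K_{1,n})+s(K_{3,n})$. In view of Lemma \ref{lem:small}, it remains to check that $\Theta$ satisfies the assumptions of Proposition \ref{prop:rank}.

By Lemma \ref{lem:T}(c), the character $\sum_\tau\theta_{\sigma\tau}\log\circ\,\tau$ vanishes on the local units of $K_{2,n}$. So the sum of $\theta_{\sigma\tau}$ over the extensions $\tau$ of any given embedding of $K_{2,n}$ is zero. Thus $\Theta$ kills the functions on $\Sigma(K_{3,n})$ which factor through $\Sigma(K_{2,n})$. The functions fixed by $\Gal(\Omega)$ factor through $\Sigma(K_{3,n}\cap\Omega)$, so by \eqref{eq:disjoint} they are among these.

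Finally, let the vector $(a_\sigma)$ be orthogonal to $\cL'(K_{1,n})$. Then $\sum a_\sigma\log\circ\,\sigma$ lies in $A(K_{1,n})\otimes\CC$. By Lemma \ref{lem:T}(b), its image under $T_n$ vanishes on the units of $K_{3,n}$. This says that $(a_\sigma)$ is orthogonal to $\Theta(\cL(K_{3,n}))$. Hence $\Theta(\cL(K_{3,n}))\subseteq\cL'(K_{1,n})$.
\end{proof}

\subsection{A lower bound on the rank}\label{sec:lower}

\begin{lemma}\label{lem:cor}
The corestriction $W(K_{1,n})\to W(K_1)$ is surjective.
\end{lemma}

\begin{proof}
Let $k'/k$ be a completion of $K_{1,n}/K_1$ over $\ell$, with Galois group $D$. Let $Y',Y$ be the pro-$\ell$ completions of $k'^\times,k^\times$, and $\mu',\mu$ their torsion subgroups. By Kummer theory $Y'^D=Y$. By \eqref{eq:cyc}, $D$ acts faithfully on $\mu'$. As $\mu_{2\ell}\subseteq k$, it follows that $\HH^1(D,\mu')=0$ \cite[Lemma 9.1.4]{NSW}. Hence $Y/\mu=(Y'/\mu')^D$ is a direct summand of the free $\ZZ_\ell$-module $Y'/\mu'$. So every homomorphism $k^\times\to\ZZ_\ell$ extends to $k'^\times$.
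\end{proof}

\begin{proposition}\label{prop:lower}
If some element in the image of $T_0$ is not locally cyclotomic, then there is $\varepsilon>0$ such that $\rk T_n\geq\varepsilon|\Gamma_n|$ for all $n$.
\end{proposition}

\begin{proof}
Let $T_0y$ be such an element. There are a prime $w\mid\ell$ of $K_3$ and an integer $a$ such that the restriction of $T_0y$ to $\Gal((K_3)_w(\mu_{\ell^\infty}))$ is not divisible by $\ell^a$. By Lemma \ref{lem:cor}, $y$ is the corestriction of some $y_n\in W(K_{1,n})$. Lemma \ref{lem:T}(a) gives
\[
\sum_{\gamma\in\Gamma_n}\gamma\,T_ny_n=\res(T_0y).
\]
Let $\fa$ be the label of a prime of $K_{3,n}$ over $w$, and let $\Delta\leq\Gamma_n$ be its stabilizer, a cyclic $\ell$-group. Write $x_\fa$ for the part of $x\in W(K_{3,n})$ which is supported at primes with label $\fa$. Put $z=\sum_\gamma(\gamma\,T_ny_n)_\fa$, where $\gamma$ runs over representatives of $\Delta\backslash\Gamma_n$. By Lemma \ref{lem:T}(a,d), $z$ lies in the image of $T_n$, and
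\[
\sum_{\delta\in\Delta}\delta z=\res(T_0y)_\fa .
\]
By \eqref{eq:cyc}, the right hand side is not divisible by $\ell^a$. So $z\neq0$, and the stabilizer of $z$ in $\Delta$ has order less than $\ell^a$.

A nonzero faithful $\QQ_\ell$-representation of a cyclic $\ell$-group of order $r$ has dimension at least $r/2$, since the $r$-th cyclotomic polynomial is irreducible over $\QQ_\ell$. Hence $\ZZ_\ell[\Delta]z$ has rank at least $|\Delta|/(2\ell^a)$. Its $[\Gamma_n:\Delta]$ translates have distinct labels, so they are independent. They all lie in the image of $T_n$, and therefore $\rk T_n\geq|\Gamma_n|/(2\ell^a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Let $\psi\in A(K_1)$ and $\psi'=\psi\circ\phi^{-1}$. By Corollary \ref{cor:upper} and Proposition \ref{prop:lower}, the element $T_0\psi\in A(K_3)$ is locally cyclotomic. By Lemma \ref{lem:GK} it is a multiple of $\log\chi$. Its corestriction to $K_2$ vanishes, so $T_0\psi=0$. This means that $\pi_{K_3}\psi'$ is the restriction of $\pi_{K_2}\psi'$. As $K_3$ was arbitrary, property (ii) of \S\ref{sec:W} shows that $\psi'=(\pi_{K_2}\psi')|_{P_2}$.
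\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\kappa$ be an odd eigenvalue of bounded multiplicity. Choose a finite Galois extension $M/\QQ$ for which $m_\kappa(M)$ is maximal, and which contains a CM field as in the definition of an odd eigenvalue. Put $S=S_\kappa(M)$. Then $S_\kappa(K)=S$ for every number field $K\supseteq M$, and $S$ has a nonzero element on which all complex conjugations act as $-1$.

The group $\Gal(M)$ acts on $S$ by scalars, so the complex conjugations induce only finitely many involutions of $S$. Hence the set $Y$ of elements of $S$ which are fixed by some complex conjugation is a finite union of proper subspaces.

Let $\phi\colon H\to G$ be injective, and let $P_1$ be an $\ell$-Sylow subgroup of the open subgroup $\Gal(M)\cap\phi^{-1}(\Gal(M))$ of $H$. It is of Sylow type, and by Proposition \ref{prop:local} so is $P_2=\phi(P_1)$. By Proposition \ref{prop:eigen}, restriction identifies $S$ with both $S_\kappa(P_1)$ and $S_\kappa(P_2)$. Thus $c\mapsto c\circ\phi^{-1}$ defines a linear automorphism of $S$. Since $E$ is infinite, there is $c_1\in S\smallsetminus Y$ whose image $c_2$ is also outside $Y$.

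A level $K_1\supseteq M$ of $P_1$ is totally imaginary, so there is $\psi_1\in A(K_1)$ which is not a multiple of $\log\chi$. By Theorem \ref{thm:descent} there are a level $K_2$ of $P_2$ and $\psi_2\in A(K_2)$ with $\psi_2\circ\phi=\psi_1$ on $P_1$. Theorem \ref{thm:marked}, applied to the number field $K_1K_2$, completes the proof. \qed

\subsection{Logarithms of units and linear maps}\label{sec:logs}

It remains to prove Proposition \ref{prop:rank}. We differentiate the inclusion $\Theta(\cL(K'))\subseteq\cL'(K)$ twice: first with respect to the logarithms of units of $K'$, and then with respect to those of $K$.

\begin{proof}[Proof of Proposition \ref{prop:rank}]
Let $L/\QQ$ be a finite Galois extension containing $K$ and $K'$. Decompose
\[
U=\cO_L^\times\otimes\CC=\bigoplus_VV\otimes Z_V,
\]
where $V$ runs over the irreducible representations of $\Gal(L/\QQ)$. By Dirichlet's unit theorem, $\dim Z_V=\dim V^+$ for nontrivial $V$, and $Z_V=0$ for trivial $V$. Write $V^K$ and $U^K$ for the subspaces fixed by $\Gal(K)$. Identifying $y\otimes f$ with the function $\sigma\mapsto f(\sigma y)$, we have
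\[
\CC^{\Sigma(K)}=\bigoplus_VV^K\otimes V^* .
\]
A linear form $\xi\in U^*$ is a family of linear maps $\xi_V\colon Z_V\to V^*$. It defines a map
\[
\xi^K\colon U^K\to\CC^{\Sigma(K)},\qquad u\mapsto(\xi(\sigma u))_\sigma,
\]
and $\xi^K=\bigoplus_V\mathrm{id}\otimes\xi_V$. The same applies to $K'$. The logarithm is such a linear form, and $\cL(K)$ is the image of $\log^K$. Therefore
\begin{equation}\label{eq:X}
\CC^{\Sigma(K)}/\cL(K)=\bigoplus_VV^K\otimes X_V,\qquad X_V=\coker\log_V,\qquad\dim X_V\geq\dim V^- .
\end{equation}

Every derivation $\partial$ of the abstract field $\CC$ defines a linear form $\xi$ on $U$ by $\xi(u)=\partial(\log u)$ for $u\in\cO_L^\times$. For a subfield $C\subseteq\CC$, the forms which come from derivations over $C$ make up a subspace $\Xi(C)\subseteq U^*$. Its dimension is the transcendence degree of $C(\log\cO_L^\times)/C$. A derivation over $C$, applied to the coordinates, preserves every subspace that is defined over $C$. Let $C_0$ be the field generated by the entries of $\Theta$, and let $J=\im\Theta$.

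\smallskip
\emph{Step 1.} We bound $e=\dim\,(J+\cL(K))/\cL(K)$. Call $V$ \textbf{new} if $\Gal(\Omega)$ acts nontrivially on it, and put $C_1=C_0(\log\Omega^\times)$. The forms in $\Xi(C_1)$ vanish on the units of $L\cap\Omega$, so they lie in $\bigoplus_{V\text{ new}}\Hom(Z_V,V^*)$. By Theorem \ref{thm:logs}, the dimension of this sum is the transcendence degree of the logarithms of the units of $L$ over $\QQ(\log\Omega^\times)$. Hence $\Xi(C_1)$ has codimension at most $t$ in it. Let $I_V\subseteq V^*$ be the sum of the images of $\xi_V$ over all $\xi\in\Xi(C_1)$. It follows that
\[
\sum_{V\text{ new}}\dim Z_V\cdot\codim I_V\leq t.
\]

The subspace $\Theta^{-1}(\cL'(K))$ is defined over $C_1$, and contains $\log^{K'}(u)$ for every unit $u$ of $K'$. So it contains the image of $\xi^{K'}$ for every $\xi\in\Xi(C_1)$, and hence contains $V^{K'}\otimes I_V$ for every new $V$. By assumption it contains $V^{K'}\otimes V^*$ for all other $V$. For balanced $V$ we have $\dim V^{K'}\leq4\dim Z_V$. Thus $\Theta^{-1}(\cL'(K))$ has codimension at most $4t+b(K')$. Since $\dim\cL'(K)/\cL(K)\leq s(K)$, we get
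\begin{equation}\label{eq:e}
e\leq4t+b(K')+s(K).
\end{equation}

\smallskip
\emph{Step 2.} Let $U_0=\{u\in U^K\mid\log^K(u)\in J\}$, so that $\dim J\leq\dim U_0+e$. We bound $\dim U_0$. By Theorem \ref{thm:logs}, $\Xi=\Xi(C_0)$ has codimension at most $t$ in $U^*$. Let $\xi\in\Xi$ come from a derivation $\partial$, and let $u=\sum_j u_j\otimes a_j\in U_0$ with $u_j\in\cO_K^\times$. As $J$ is defined over $C_0$, it contains
\[
\partial(\log^K(u))=\xi^K(u)+\sum_j\partial(a_j)\log^K(u_j).
\]
Hence
\begin{equation}\label{eq:U0}
\xi^K(U_0)\subseteq J+\cL(K)\qquad\text{for all }\xi\in\Xi .
\end{equation}

An $8$-tuple $\eta\in\Xi^8$ gives maps $\eta_V\colon Z_V\to X_V^8$. These families $(\eta_V)_V$ form a subspace of codimension at most $8t$ in $\bigoplus_V\Hom(Z_V,X_V^8)$. We now argue as in \cite{Fla}. Choose $\eta$ generic, so that every $\eta_V$ has the largest possible rank. Then $\eta'_V(\ker\eta_V)\subseteq\im\eta_V$ for all $\eta'\in\Xi^8$, since otherwise $\eta_V+x\eta_V'$ would have larger rank for almost all $x\in\CC$. Counting these linear conditions on $\eta'$ gives
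\[
\sum_V\dim\ker\eta_V\cdot\dim\coker\eta_V\leq8t.
\]
For balanced $V$, \eqref{eq:X} gives $\dim\coker\eta_V\geq8\dim V^--\dim V\geq\dim V\geq\dim V^K$. So the kernel of
\[
\bigoplus_V\mathrm{id}\otimes\eta_V\colon\ U^K\longrightarrow\bigl(\CC^{\Sigma(K)}/\cL(K)\bigr)^8
\]
has dimension at most $8t+b(K)$. By \eqref{eq:U0}, the image of $U_0$ under this map has dimension at most $8e$. Thus $\dim U_0\leq8t+b(K)+8e$. Together with \eqref{eq:e} this yields
\[
\rk\Theta\leq8t+b(K)+9e\leq44t+b(K)+9b(K')+9s(K). \qedhere
\]
\end{proof}

\end{document}
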